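\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=25mm,right=25mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\title{The $F$-Pure Threshold and the Milnor Number\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

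\begin{document}

\maketitle

\begin{abstract}
Svoray conjectured a sharp lower bound for the $F$-pure threshold of an isolated hypersurface singularity in terms of its Milnor number $\mu$, the number of variables $n$ and the characteristic $p$. We prove the conjecture for every singularity with $\mu\geq(\mathrm{e}n)^n$, once $p$ is large in terms of $n$ and $\mu$. In every characteristic, we prove it when $\mu\leq(n/2)^n$, for convenient Newton non-degenerate singularities, and when $n\geq p$, which settles characteristic $3$. We also show that half of the conjectured bound always holds. The first result rests on the sharp inequality $\lct(f)\geq n/(1+\mu^{1/n})$ in characteristic zero, which we prove for $\mu\geq(\mathrm{e}n)^n$, with equality exactly for semi-homogeneous singularities.
\end{abstract}

\section{Introduction}

The aim of this paper is to bound the $F$-pure threshold of an isolated hypersurface singularity from below by its Milnor number, in any number of variables. Let $k$ be an algebraically closed field of characteristic $p>0$, let $n\geq2$, and let $f\in\m^2\subset k[[x_1,\dots,x_n]]$ have finite Milnor number $\mu(f)$ (see Definition~\ref{def:basic}). We set
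\[
    \lambda(f)=\min\left\{1,\frac{n}{1+\mu(f)^{1/n}}\right\},\qquad
    B(f)=\lambda(f)-\frac{n-1-\lambda(f)}{p}.
\]
Our starting point is Conjecture 1.2 of Svoray in~\cite{svoray}:

\begin{conjecture}[Svoray]\label{conj}
For every such $f$ we have $\fpt(f)\geq B(f)$.
\end{conjecture}

Theorem 1.3 in~\cite{svoray} proves this for $n=2$, for $n\geq p+1$, and for semi-quasi-homogeneous $f$, the last case building on the estimates of~\cite{hnwz,muller}. Thus, for $3\leq n\leq p$, that theorem requires $f$ to have a weighted initial form with finite Milnor number. We have three main results. The first gives new cases of the conjecture, three of which put no condition on the shape of $f$. Here $\mathrm e=2.718\ldots$ is Euler's number.

\begin{theorem}\label{thm:cases}
Conjecture~\ref{conj} is true under any one of the following assumptions:
\begin{enumerate}
    \item\label{case:large} $\mu(f)\geq(\mathrm en)^n$ and $p\geq p_0$, where $p_0$ depends only on $n$ and $\mu(f)$. In this case we even have $\fpt(f)>\lambda(f)$, unless $\mu(f)=(\ord(f)-1)^n$.
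    \item\label{case:ends} $\mu(f)\leq(\frac n2)^n$ or $\mu(f)\geq p^n$.
    \item\label{case:newton} In some system of coordinates, $f$ is convenient and Newton non-degenerate.
    \item\label{case:np} $n\geq p$.
\end{enumerate}
Consequently, the conjecture is true for all $n$ when $p=3$.
\end{theorem}

In each dimension, Part~\ref{case:large} applies to all but finitely many values of the Milnor number. The bound is attained in Parts~\ref{case:large} and~\ref{case:newton}, for every $n$ and for arbitrarily large $p$ (Example~\ref{ex:fermat}).

Our second result is the statement in characteristic zero from which Part~\ref{case:large} is deduced. Recall that $\mu(f)=(\ord(f)-1)^n$ means that $f$ is semi-homogeneous, that is, that its lowest-degree form has an isolated critical point.

\begin{theorem}\label{thm:lct}
Let $K$ be an algebraically closed field of characteristic zero, let $n\geq2$, and let $f\in\m^2\subset K[[x_1,\dots,x_n]]$ satisfy $(\mathrm en)^n\leq\mu(f)<\infty$. Then
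\[
    \lct(f)\geq\frac{n}{1+\mu(f)^{1/n}},
\]
with equality if and only if $\mu(f)=(\ord(f)-1)^n$.
\end{theorem}

In~\cite{svoray}, the inequality $\lct(f)\geq\lambda(f)$ is obtained for plane curves and for semi-quasi-homogeneous series with integer coefficients. The model for such bounds is the theorem of de Fernex, Ein and Musta\c t\u a~\cite{dfem04} that an $\m$-primary ideal of multiplicity $M$ has log canonical threshold at least $nM^{-1/n}$; see~\cite{dp} for a refinement and~\cite{tw,baily} for positive characteristic. From it, Musta\c t\u a deduced in Section 2 of~\cite{mustata} that $\lct(\m\cdot\Jac(f))\geq n/(1+\mu(f)^{1/n})$. Since $\lct(f)\leq\lct(\m\cdot\Jac(f))$, Theorem~\ref{thm:lct} strengthens this in its range. A different lower bound for $\lct(f)$, in terms of Teissier's polar invariants, is due to Elduque and Musta\c t\u a~\cite{em}. Our proof uses the degeneration to monomial ideals of~\cite{dfem03,dfem04}. The new ingredient is Proposition~\ref{prop:volume}, which shows that if a partial derivative can lower a valuation by more than the value of the corresponding coordinate, then the volume of the valuation is correspondingly larger.

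Our third result has no assumption on $f$ or on $p$:

\begin{theorem}\label{thm:half}
Let $n\geq3$ and let $f\in\m^2\subset k[[x_1,\dots,x_n]]$ satisfy $\mu(f)<\infty$. Then
\[
    \fpt(f)\geq\min\left\{1,\ \frac12\left(\frac{n}{\mu(f)^{1/n}}-\frac{n-1}{p}\right)\right\}.
\]
Moreover, $\fpt(f)\geq\frac12B(f)$.
\end{theorem}

For comparison, the classical bound $\fpt(f)\geq1/\ord(f)$ gives $\fpt(f)\geq1/(1+\mu(f)^{1/n})$, which misses the main term of the conjecture by a factor of $n$.

We do not prove Conjecture~\ref{conj} in full. The cases left open have $3\leq n<p$ and $(\frac n2)^n<\mu(f)<p^n$, with either $\mu(f)<(\mathrm en)^n$ or $p<p_0$. Our argument does not give an explicit value of $p_0$.

\section{$F$-Pure Threshold and the Jacobian Ideal}\label{sec:jac}

In this section, we compare $f$ with the square of its Jacobian ideal, and we deduce Theorem~\ref{thm:half} and Parts~\ref{case:ends} and~\ref{case:np} of Theorem~\ref{thm:cases}. In Sections~\ref{sec:jac} and~\ref{sec:newton}, $R=k[[x_1,\dots,x_n]]$ has maximal ideal $\m$, the series $f\in\m^2$ has finite Milnor number, and $q=p^e$ with $e\geq1$. We write $\one=(1,\dots,1)$, and $\mathbf e_1,\dots,\mathbf e_n$ for the standard basis of $\mathbb R^n$.

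\begin{definition}\label{def:basic}
\begin{enumerate}
    \item The \textbf{Jacobian ideal} of $f$ is $J=\Jac(f)=\langle\partial_1f,\dots,\partial_nf\rangle$, and its \textbf{Milnor number} is $\mu(f)=\dim_kR/J$.
    \item Let $\nu_e(f)=\max\{N:f^N\notin\m^{[q]}\}$. The \textbf{$F$-pure threshold} is $\fpt(f)=\lim_e\nu_e(f)/p^e$.
    \item The \textbf{Cartier operator} $C\colon R\to R$ is given by $C(\sum_ac_ax^a)=\sum_ac_{pa+(p-1)\one}^{1/p}\,x^a$.
    \item For $t\geq0$, the \textbf{test ideal} of $J$ with exponent $t$ is the increasing union $\tau(J^t)=\bigcup_eC^e(J^{\lceil tp^e\rceil})$.
\end{enumerate}
\end{definition}

The next two propositions list the known facts that we need.

\begin{proposition}\label{prop:known}
Let $n\geq2$ and $m=\ord(f)$.
\begin{enumerate}
    \item\label{known:nu} $\nu_e(f)/q\leq\fpt(f)\leq(\nu_e(f)+1)/q$, and $\frac1m\leq\fpt(f)\leq1$.
    \item\label{known:cone} If the lowest-degree form of $f$ is not a power of a linear form, then $\fpt(f)\geq\frac1{m-1}$.
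    \item\label{known:weights} Let $w\in\mathbb Q_{>0}^n$, let $\ord_w$ be the weighted order, and assume that $\ord_w(f)>\max_iw_i$. Then $\mu(f)\geq\prod_i\ord_w(\partial_if)/w_i$. In particular, $\mu(f)\geq\prod_i\ord(\partial_if)\geq(m-1)^n$.
    \item\label{known:cases} Conjecture~\ref{conj} holds if $n=2$, if $n\geq p+1$, or if $\mu(f)=(m-1)^n$.
    \item\label{known:det} In any characteristic, an automorphism of $R$ takes $f$ to a polynomial of degree at most $2\mu(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first item follows from Lemma 2.7 in~\cite{svoray} and Proposition 4.1 in~\cite{tw}. The second and third are Proposition 2.11 and Lemma 2.25 in~\cite{svoray}, and the fourth is contained in Theorem 1.3 and Proposition 2.26 there. The last is finite determinacy, see Corollary 2.4 in~\cite{bgm}.
\end{proof}

\begin{proposition}\label{prop:cartier}
\begin{enumerate}
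    \item $C$ is additive, $C(g^ph)=gC(h)$, and $C\circ\partial_i=0$.
    \item For an ideal $\mathfrak a$, the set $C^e(\mathfrak a)$ is the smallest ideal $\mathfrak b$ with $\mathfrak a\subset\mathfrak b^{[q]}$.
    \item The ideals $\tau(J^t)$ decrease with $t$, and $C(\tau(J^t))=\tau(J^{t/p})$.
    \item (Skoda's theorem) $\tau(J^t)=J\tau(J^{t-1})$ for $t\geq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first and third items are immediate from the definitions. For the other two, see Section 2 of~\cite{bms}, noting that $J$ has $n$ generators.
\end{proof}

We use two elementary facts about monomial ideals, both here and in Section~\ref{sec:vol}. The Newton polyhedron of a monomial ideal is the convex hull of the exponents of its monomials.

\begin{lemma}\label{lem:monomial}
Let $\mathfrak c$ be a monomial ideal of finite colength, with Newton polyhedron $P$.
\begin{enumerate}
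    \item The colength of $\mathfrak c$ is at least the volume of $\mathbb R_{\geq0}^n\setminus P$.
    \item If $z\in P\cap\mathbb Q^n$, then $x^{Mz}\in\mathfrak c^M$ for all sufficiently divisible $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\in\mathbb R^n_{\geq0}\setminus P$, then $x^{\lfloor y\rfloor}\notin\mathfrak c$, which gives the first item. For the second, write $z$ as a rational convex combination of exponents of monomials of $\mathfrak c$ and clear denominators.
\end{proof}

Order the monomials first by degree and then lexicographically, and call the smallest monomial of a nonzero series its \textbf{lowest monomial}. For $a=0$, the next lemma is the multiplicity bound of Takagi and Watanabe~\cite{tw}, and the proof follows the method of~\cite{dfem04}.

\begin{lemma}\label{lem:lowest}
Let $a\in\mathbb N^n$ and $s\geq0$ satisfy $s^n\mu(f)<n^n\prod_i(a_i+1)$. Then $\tau(J^s)$ contains a series with lowest monomial $x^a$.
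\end{lemma}

\begin{proof}
Choose a rational $s'>s$ satisfying the same inequality. The ideal $\mathfrak c_r$ generated by the lowest monomials of the elements of $J^r$ has the same colength as $J^r$, namely $\mu(f)\binom{r+n-1}{n}$. Let $P_r$ be its Newton polyhedron and let $z=r(a+\one)/s'$. If $z\notin P_r$, there is $w\in\mathbb R_{>0}^n$ with $w\cdot z<1$ and $w\cdot y\geq1$ for all $y\in P_r$. Lemma~\ref{lem:monomial} and the AM--GM inequality then give
\[
    n!\,\mu(f)\binom{r+n-1}{n}\geq\frac{1}{\prod_iw_i}\geq n^n\prod_iz_i=\Big(\frac{rn}{s'}\Big)^n\prod_i(a_i+1),
\]
which fails for $r\gg0$. So $z\in P_r$ for some $r$. By Lemma~\ref{lem:monomial}, there are an integer $l\geq1$ with $ls'\in\mathbb N$ and an element $g\in J^{ls'}$ with lowest monomial $x^{l(a+\one)}$. For $q\gg0$ we have $g^{\lfloor(q-1)/l\rfloor}\in J^{\lceil sq\rceil}$. Multiplying by a monomial, we obtain $G\in J^{\lceil sq\rceil}$ with lowest monomial $x^{qa+(q-1)\one}$. Then $C^e(G)\in\tau(J^s)$ has lowest monomial $x^a$.
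\end{proof}

The next proposition uses Tougeron's observation~\cite{tougeron} that perturbations of $f$ inside $J^2$ are induced by coordinate changes. For the role of $J^2$ in the study of log canonical thresholds, see~\cite{ckm}. The product of ideals in~\eqref{eq:frobpower} is a Frobenius power in the sense of~\cite{htw}.

\begin{proposition}\label{prop:tougeron}
Let $n\geq3$ and $0\leq N<q$. Then $C^e(f^NR)\supset\tau(J^s)$, where $s=\frac1p\big(2\lfloor\frac{pN}{q}\rfloor+n-1\big)$.
\end{proposition}

\begin{proof}
Put $\mathfrak b=C^e(f^NR)$, so that $f^N\in\mathfrak b^{[q]}$. We first show that $g^N\in\mathfrak b^{[q]}$ for every $g\in J^2$. Let $\xi$ be the column vector of partial derivatives of $f$, and write $g=\xi^{\mathsf T}H\xi$ with $H$ a matrix over $R$. There is a matrix $Q(x,y)$ of power series with
\[
    f(x+y)=f(x)+\xi^{\mathsf T}y+y^{\mathsf T}Q(x,y)\,y.
\]
By successive approximation, the equation $U+U^{\mathsf T}Q(x,U\xi)\,U=\varepsilon H$ has a solution $U$ with entries in $\varepsilon R[\varepsilon]/\langle\varepsilon^q\rangle$. The homomorphism $R\to R[\varepsilon]/\langle\varepsilon^q\rangle$ given by $x\mapsto x+U\xi$ sends $f$ to $f+\varepsilon g$. It is the identity modulo $\varepsilon$, so it fixes all $q$-th powers. Hence $(f+\varepsilon g)^N$ has all its coefficients in $\mathfrak b^{[q]}$, and the coefficient of $\varepsilon^N$ is $g^N$.

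Write $N=\sum_{i<e}a_ip^i$ with $0\leq a_i\leq p-1$. Let $g_1,\dots,g_r$ generate $J^2$, and take $g=\sum_jc_jg_j$ with $c\in k^r$, so that $g^N=\prod_i(\sum_jc_j^{p^i}g_j^{p^i})^{a_i}$. Different sequences of multi-indices $\gamma_i\in\mathbb N^r$ with $|\gamma_i|=a_i$ give different monomials $c^{\sum_ip^i\gamma_i}$ in the expansion, and the multinomial coefficients are nonzero in $k$, because $a_i<p$. As $k$ is infinite, it follows that
\begin{equation}\label{eq:frobpower}
    \prod_{i<e}(J^{2a_i})^{[p^i]}\subset\mathfrak b^{[q]}.
\end{equation}
Define $\mathfrak c_0=R$ and $\mathfrak c_{i+1}=C(J^{2a_i}\mathfrak c_i)$. Applying $C^e$ to~\eqref{eq:frobpower} gives $\mathfrak c_e\subset\mathfrak b$. If $\mathfrak c_i\supset\tau(J^{n-1})$, then Proposition~\ref{prop:cartier} gives
\[
    \mathfrak c_{i+1}\supset C\big(\tau(J^{2a_i+n-1})\big)=\tau\big(J^{(2a_i+n-1)/p}\big)\supset\tau(J^{n-1}),
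\]
where the last inclusion holds since $2a_i\leq(n-1)(p-1)$. By induction this holds for all $i<e$. The case $i=e-1$ is the assertion, as $a_{e-1}=\lfloor pN/q\rfloor$.
\end{proof}

The following lemma adapts the proof of Proposition 2.29 in~\cite{svoray}.

\begin{lemma}\label{lem:huge}
If $n\geq3$ and $\mu(f)\geq p^n$, then $\fpt(f)\geq B(f)$.
\end{lemma}

\begin{proof}
Set $m=\ord(f)$ and $d=1+\mu(f)^{1/n}$. Then $d\geq\max\{m,p+1\}$ and
\begin{equation}\label{eq:pB}
    pB(f)\leq\frac{n(p+1)}{d}-(n-1).
\end{equation}
Thus $B(f)\leq\frac1p$. By Proposition~\ref{prop:known}, this settles the case $m\leq p$, and also the case where $m=p+1$ and the lowest-degree form is not a power of a linear form. If $m\geq p+2$, then $n(p+1)-(n-1)m\leq p$, so~\eqref{eq:pB} gives $B(f)\leq\frac1m\leq\fpt(f)$.

In the remaining case, $m=p+1$ and we may take the lowest-degree form to be $x_1^m$. Then $\mu(f)\geq(m-1)m^{n-1}$ by item~\ref{known:weights} of Proposition~\ref{prop:known}. Comparing the geometric and harmonic means, and using $m,n\geq3$, we get
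\[
    d\geq m+1-\frac{m}{n(m-1)+1}\geq m+\frac12\geq m+\frac{m}{nm-1}=\frac{nm^2}{nm-1}.
\]
Now~\eqref{eq:pB} gives $pB(f)\leq1-\frac1m=\frac pm$, so again $B(f)\leq\frac1m\leq\fpt(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We may assume that $\fpt(f)<1$. If $\fpt(f)<N/q<1$, then $f^N\in\m^{[q]}$, so Proposition~\ref{prop:tougeron} gives $\tau(J^s)\subset\m$ for some $s\leq\frac{2N}{q}+\frac{n-1}{p}$. Lemma~\ref{lem:lowest} with $a=0$ shows that $s\geq n\mu(f)^{-1/n}$. Letting $N/q$ decrease to $\fpt(f)$ proves the first assertion. If $\mu(f)\geq p^n$, the second follows from Lemma~\ref{lem:huge}. If $\mu(f)<p^n$, then $n\mu(f)^{-1/n}\geq(1+\frac1p)\lambda(f)$, and the second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Parts~\ref{case:ends} and~\ref{case:np} of Theorem~\ref{thm:cases}]
By item~\ref{known:cases} of Proposition~\ref{prop:known}, we may assume that $n\geq3$. If $\mu(f)\leq(\frac n2)^n$, then Theorem~\ref{thm:half} gives $\fpt(f)\geq1-\frac{n-1}{2p}\geq1-\frac{n-2}{p}\geq B(f)$. Together with Lemma~\ref{lem:huge}, this proves Part~\ref{case:ends}.

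For Part~\ref{case:np}, it remains to treat $n=p\geq3$ and $\mu(f)<p^p$. Then $B(f)\leq\frac2p$, and $J\not\subset\m^p$ by item~\ref{known:weights} of Proposition~\ref{prop:known}. So $f$ has a monomial of degree at most $p$ outside $\m^{[p]}$, and in particular $\fpt(f)\geq\frac1p$. Let $x^b$ be the smallest monomial of $f$ outside $\m^{[p]}$, and put $a=(p-1)\one-b$. We have $0\leq b_i\leq p-1$ and $\sum_ib_i\leq p$. The concave function $\sum_i\log(p-b_i)$ takes its minimum on this polytope at a vertex, so
\[
    \prod_i(a_i+1)\geq(p-1)p^{p-2}.
\]

Suppose that $\fpt(f)<B(f)$, and choose $t=N/q\in(0,1)$ with $\fpt(f)<\frac{1+t}{p}<B(f)$. Then $f^{q+N}\in\m^{[pq]}$, so $f\,C^e(f^NR)\subset\m^{[p]}$. By Proposition~\ref{prop:tougeron},
\begin{equation}\label{eq:np}
    f\,\tau(J^s)\subset\m^{[p]},\qquad\text{where }s=\frac{2\lfloor pt\rfloor+p-1}{p}<3.
\end{equation}
We claim that $s^p\mu(f)<p^p\prod_i(a_i+1)$. If $p\geq5$, this holds because $3^p<(p-1)p^{p-2}$. If $p=3$ and $t<\frac23$, it holds because $s^3\leq(\frac43)^3<6$. If $p=3$ and $t\geq\frac23$, then $s=2$ and $B(f)>\frac59$. Hence $\lambda(f)>\frac{11}{12}$ and $\mu(f)<12$, and the claim follows from $8\cdot12<27\cdot6$.

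By Lemma~\ref{lem:lowest}, some $g\in\tau(J^s)$ has lowest monomial $x^a$. Then $x^{(p-1)\one}$ occurs in $fg$, contradicting~\eqref{eq:np}. This proves Part~\ref{case:np}. For $p=3$, it covers every $n\geq3$, and the case $n=2$ is in Proposition~\ref{prop:known}.
\end{proof}

\section{$F$-Pure Threshold and the Newton Polyhedron}\label{sec:newton}

In this section, we prove Part~\ref{case:newton} of Theorem~\ref{thm:cases}. The induction on base-$p$ digits is the same as in Proposition~\ref{prop:tougeron}, but the Newton filtration replaces the test ideals of $J$, and this removes the factor $2$.

\begin{definition}\label{def:newton}
The \textbf{Newton polyhedron} $\Gamma$ of $f=\sum_ac_ax^a$ is the convex hull of the sets $a+\mathbb R_{\geq0}^n$ with $c_a\neq0$. We call $f$ \textbf{convenient} if $\Gamma$ meets every coordinate axis. We call $f$ \textbf{Newton non-degenerate} if, for every compact face $\sigma$ of $\Gamma$, the partial derivatives of $f_\sigma=\sum_{a\in\sigma}c_ax^a$ have no common zero in $(k^\times)^n$.
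\end{definition}

For the rest of this section, $f$ is convenient and Newton non-degenerate. Each compact facet of $\Gamma$ lies in a hyperplane $w\cdot a=1$ with $w\in\mathbb Q_{>0}^n$. For $a\in\mathbb R^n_{\geq0}$, let $h(a)$ be the minimum of $w\cdot a$ over these $w$. We set
\[
    \alpha=h(\one),\qquad\rho=\max\{0,n-1-\alpha\},\qquad
    \mathfrak n_t=\langle x^a:h(a+\one)>t\rangle\subset R.
\]
The following division lemma belongs to Kouchnirenko's theory of the Newton filtration~\cite{kouch} (compare~\cite{saito}). We prove it in order to make clear that it holds in every characteristic.

\begin{lemma}\label{lem:division}
Let $t\geq\rho$. Every $g\in\mathfrak n_{t+1}$ can be written as $g=\sum_ig_i\partial_if$ with $g_i\in R$ and $\partial_ig_i\in\mathfrak n_t$.
\end{lemma}

\begin{proof}
Let $G$ be the graded ring with basis $\{x^a\}_{a\in\mathbb N^n}$, where $\deg x^a=h(a)$, and where $x^a\cdot x^b$ is $x^{a+b}$ if $h(a+b)=h(a)+h(b)$ and is zero otherwise. Choose an integer $M\geq1$ with $Mh(\mathbb N^n)\subset\mathbb Z$. Then $G$ is the quotient of the normal semigroup ring $k[x^aT^j:a\in\mathbb N^n,\ j\in\mathbb Z,\ j\leq Mh(a)]$ by $T^{-1}$, so it is Cohen--Macaulay of dimension $n$ by Hochster's theorem~\cite{hochster}. Let $F_i\in G$ be the degree-one part of $x_i\partial_if$. The torus orbits of $\operatorname{Spec}G$ other than the origin correspond to the compact faces $\sigma$ of $\Gamma$, and $F_i$ restricts to $x_i\partial_if_\sigma$ on the orbit of $\sigma$. By non-degeneracy, $F_1,\dots,F_n$ is a system of parameters, and hence a regular sequence.

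We claim that $G/\langle F_1,\dots,F_n\rangle$ vanishes in degrees greater than $n-\alpha$. Its Hilbert series is $(1-z)^nH(z)$, where $H(z)=\sum_{a\in\mathbb N^n}z^{h(a)}$ is a rational function of $z^{1/M}$. The cones over the compact faces subdivide $\mathbb R_{\geq0}^n$, and $h$ is linear on each. By inclusion--exclusion, $H$ is an alternating sum of the series $H_\Sigma(z)=\sum_{a\in\Sigma\cap\mathbb N^n}z^{h(a)}$, taken over those cones $\Sigma$ that meet $\mathbb R^n_{>0}$. By Stanley's reciprocity theorem~\cite{stanley}, $H_\Sigma(1/z)=\pm\sum_az^{h(a)}$, where $a$ runs over the lattice points in the relative interior of $\Sigma$. These satisfy $a\geq\one$, so $h(a)\geq\alpha$. Hence $H(z)=O(z^{-\alpha})$ as $z\to\infty$, which proves the claim.

Let $\mathcal K$ be the Koszul complex of $F_1,\dots,F_n$. We write its basis as the forms $x^a\bigwedge_{i\in I}\frac{dx_i}{x_i}$, to which we give Newton degree $h(a)$, and its differential as $\sum_iF_i\frac{dx_i}{x_i}\wedge(-)$. Call $\{i\in I:a_i=0\}$ the set of poles of a basis form. The forms with at most $j$ poles span a subcomplex $W_j$, and we put $\Omega_f=W_0$. We show by induction on $n$ that $H^i(\Omega_f)=0$ for $i<n$ and that $H^n(\Omega_f)\to H^n(\mathcal K)$ is injective. This is trivial for $n=0$. For $j\geq1$, taking residues identifies $W_j/W_{j-1}$ with the direct sum, over the sets $S$ of $j$ indices, of the complexes $\Omega_{f_S}[-j]$. Here $f_S$ is obtained by setting $x_i=0$ for $i\in S$, and it is convenient and non-degenerate in $n-j$ variables. By induction, $\mathcal K/\Omega_f$ has cohomology only in degree $n$. The same is true of $\mathcal K$, so the long exact sequence gives both assertions.

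It follows that $H^n(\Omega_f)$ vanishes in Newton degrees greater than $n-\alpha$. Now $\Omega_f$ is the associated graded complex of the complex of regular forms over $R$ with differential $df\wedge(-)$, filtered by Newton degree. All terms of $g\,dx_1\wedge\dots\wedge dx_n$ have Newton degree greater than $t+1\geq n-\alpha$. Solving one degree at a time and using completeness, we write this form as $df\wedge\eta$, where $\eta$ is a regular $(n-1)$-form whose terms have Newton degree greater than $t$. In other words, $g=\sum_ig_i\partial_if$, where every monomial $x^a$ of $g_i$ satisfies $h(a+\one-\mathbf e_i)>t$. Hence $\partial_ig_i\in\mathfrak n_t$.
\end{proof}

We obtain the analogue of the quasi-homogeneous estimates of~\cite{hnwz,muller} for Newton polyhedra with any number of facets:

\begin{proposition}\label{prop:newton}
If $f$ is convenient and Newton non-degenerate, then
\[
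    \fpt(f)\geq\min\left\{1,\ \alpha-\frac{\max\{0,n-1-\alpha\}}{p}\right\}.
\]
\end{proposition}

\begin{proof}
Let $t\geq\rho$ and $1\leq a\leq p-1$, and write $g\in\mathfrak n_{t+1}$ as in Lemma~\ref{lem:division}. Then
\[
    af^{a-1}g=\sum_i\partial_i(f^ag_i)-f^a\sum_i\partial_ig_i.
\]
Since $C$ kills derivatives and $a$ is a unit, $C(f^{a-1}\mathfrak n_{t+1})\subset C(f^a\mathfrak n_t)$. Also $C(\mathfrak n_s)\supset\mathfrak n_{s/p}$ for every $s$, because $x^b=C(x^{pb+(p-1)\one})$. Therefore
\begin{equation}\label{eq:step}
    C(f^a\mathfrak n_t)\supset\mathfrak n_{(a+t)/p}\qquad\text{for }0\leq a\leq p-1\text{ and }t\geq\rho.
\end{equation}
Let $N=\sum_{i<e}a_ip^i<q$ be written in base $p$. Define $\mathfrak c_0=R$ and $\mathfrak c_{i+1}=C(f^{a_i}\mathfrak c_i)$, and define $t_0=0$ and $t_{i+1}=(a_i+t_i)/p$. If $\mathfrak c_i\supset\mathfrak n_{t_i+\rho}$, then~\eqref{eq:step} gives $\mathfrak c_{i+1}\supset\mathfrak n_{t_{i+1}+\rho/p}\supset\mathfrak n_{t_{i+1}+\rho}$. By induction,
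\[
    C^e(f^NR)=\mathfrak c_e\supset\mathfrak n_{N/q+\rho/p}.
\]
If $N/q<\alpha-\rho/p$, the right side is the unit ideal, so $f^N\notin\m^{[q]}$ and $\fpt(f)\geq N/q$.
\end{proof}

\begin{proof}[Proof of Part~\ref{case:newton} of Theorem~\ref{thm:cases}]
The bound of Proposition~\ref{prop:newton} is non-decreasing in $\alpha$ and equals $B(f)$ at $\alpha=\lambda(f)$. So it is enough to show that $\alpha\geq\lambda(f)$, and we may assume that $\alpha<1$. Choose a facet normal $w$ as above with $\sum_iw_i=\alpha$, and let $\gamma\leq\frac\alpha n$ be the geometric mean of the $w_i$. By item~\ref{known:weights} of Proposition~\ref{prop:known}, $\mu(f)\geq\prod_i(1-w_i)/w_i$. Writing $1-w_i=(1-\alpha)+\sum_{j\neq i}w_j$ and using the superadditivity of the geometric mean, we get
\[
    \mu(f)^{1/n}\geq\frac{1-\alpha+(n-1)\gamma}{\gamma}\geq\frac n\alpha-1.\qedhere
\]
\end{proof}

\begin{example}\label{ex:fermat}
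Let $f=x_1^d+\dots+x_n^d$ with $d\geq n\geq2$ and $p\equiv-1\pmod d$. Then $f$ is convenient and non-degenerate, $\mu(f)=(d-1)^n$ and $\lambda(f)=\frac nd$. Since $dj\leq p-1$ forces $j\leq\frac{p+1}{d}-1$, we have $\nu_1(f)\leq\frac{n(p+1)}{d}-n$. Hence $\fpt(f)\leq(\nu_1(f)+1)/p\leq B(f)$, and so $\fpt(f)=B(f)$.
\end{example}

\section{Volumes of Divisorial Valuations}\label{sec:vol}

In this section, we prove the volume estimate behind Theorem~\ref{thm:lct}. Here $K$ is an algebraically closed field of characteristic zero, $n\geq2$, and $S=K[x_1,\dots,x_n]$. We fix a divisorial valuation $v=\ord_E$ centered at the origin of $\mathbb A^n_K$, with log discrepancy $A$. Log discrepancies are extended homogeneously to multiples of divisorial valuations.

\begin{definition}\label{def:valuation}
\begin{enumerate}
    \item Let $\mathfrak a_m=\{g\in S:v(g)\geq m\}$. The \textbf{volume} of $v$ is $\vol(v)=\liminf_m\frac{n!}{m^n}\dim_KS/\mathfrak a_m$. It is finite, since $\mathfrak a_m\supset\langle x_1,\dots,x_n\rangle^m$.
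    \item The restriction of $v$ to $K(x_i:i\neq j)$ is a multiple of a divisorial valuation (see Section 1 of~\cite{dfem03}). We denote its log discrepancy over $\mathbb A_K^{n-1}$ by $A_j$, and we set $\omega_j=A-A_j$ and $u_j=v(x_j)$.
    \item The coordinates are \textbf{adapted} to $v$ if $v(x_j+\varphi)\leq u_j$ for every $j$ and every polynomial $\varphi$ in the variables other than $x_j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:derivative}
\begin{enumerate}
    \item $v(\partial_jg)\geq v(g)-\omega_j$ for all $g\in S$. In particular, $u_j\leq\omega_j<A$.
    \item $\sum_ju_j\leq A$, and the coordinates become adapted to $v$ after a polynomial automorphism fixing the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonzero rational functions $g_1,\dots,g_n$, the form $\bigwedge_i\frac{dg_i}{g_i}$ has at most a simple pole along $E$, while $\bigwedge_idx_i$ vanishes to order $A-1$. Hence
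\begin{equation}\label{eq:jacobian}
    v\big(\det(\partial_jg_i)\big)\geq\sum_iv(g_i)-A.
\end{equation}
Equality holds if $g_1,\dots,g_n$ are local coordinates at a general point of $E$ and $g_1$ defines $E$. For the first item, let $j=1$, and choose $g_2,\dots,g_n\in K(x_2,\dots,x_n)$ whose Jacobian determinant $\delta$ satisfies $v(\delta)=\sum_{i\geq2}v(g_i)-A_1$. The Jacobian determinant of $g,g_2,\dots,g_n$ is $\delta\,\partial_1g$, so~\eqref{eq:jacobian} gives $v(\partial_1g)\geq v(g)-\omega_1$. Taking $g=x_1$ gives $u_1\leq\omega_1$, and $\omega_1<A$ because $A_1>0$.

Taking $g_i=x_i$ in~\eqref{eq:jacobian} gives $\sum_ju_j\leq A$. If $v(x_j+\varphi)>u_j$, then $\varphi(0)=0$, and replacing $x_j$ by $x_j+\varphi$ increases the integer $\sum_ju_j$. This can happen only finitely many times.
\end{proof}

The next lemma is a standard inequality of B\'ezout type.

\begin{lemma}\label{lem:bezout}
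If $f\in S$ has an isolated critical point at the origin, then $\mu(f)\geq\vol(v)\prod_jv(\partial_jf)$.
\end{lemma}

\begin{proof}
Put $b_j=v(\partial_jf)$, let $l_j(m)$ be the colength of $\mathfrak a_m+\langle\partial_1f,\dots,\partial_jf\rangle$, and let $H_j(z)=\sum_ml_j(m)z^m$ for $0<z<1$. Multiplication by $\partial_jf$ maps $\mathfrak a_{m-b_j}$ into $\mathfrak a_m$, so $l_j(m)\geq l_{j-1}(m)-l_{j-1}(m-b_j)$. Thus $H_j(z)\geq(1-z^{b_j})H_{j-1}(z)$. As $l_n(m)\leq\mu(f)$, we obtain
\[
    \mu(f)\geq(1-z)H_n(z)\geq(1-z)^{n+1}H_0(z)\prod_j\frac{1-z^{b_j}}{1-z}.
\]
Now let $z\to1$, using that $(1-z)^{n+1}\sum_mm^nz^m\to n!$.
\end{proof}

We use two facts about the multiplier ideals $\mathcal J(g^c)\subset S$, for $0\neq g\in S$ and rational $c>0$. First, every $y\in\mathcal J(g^c)$ satisfies $v(y)+A>c\,v(g)$ (see Chapter 9 of~\cite{laz}). Second, let $\ini$ denote the largest monomial, or the initial ideal, for the lexicographic order with $x_1>\dots>x_n$. Then Lemma 2.3 of de Fernex, Ein and Musta\c t\u a in~\cite{dfem03} gives
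\begin{equation}\label{eq:dfem}
    \mathcal J\big(\ini(g)^c\big)\subset\ini\big(\mathcal J(g^c)\big).
\end{equation}
We also fix the rational numbers
\[
    \kappa=\Big(1+\frac1n\Big)^n,\qquad L=\kappa-1,\qquad\theta=\Big(\frac{n}{n+1}\Big)^{n-1}.
\]
They satisfy $2<\kappa<\mathrm e$, $\ \theta\kappa n=n+1$ and $(1-\theta)\kappa n=Ln-1$.

\begin{proposition}\label{prop:volume}
If the coordinates are adapted to $v$, then for every $j$,
\[
    \vol(v)^{1/n}\left(\frac{LA-\omega_j}{Ln-1}\right)^{1-\theta}\left(\frac{A+u_j}{n+1}\right)^{\theta}\geq1.
\]
\end{proposition}

\begin{proof}
After permuting the variables, we may assume that $j=1$. Fix $m\geq1$, let $P$ be the Newton polyhedron of $\ini(\mathfrak a_m)$, and for $0\neq a\in\mathbb R^n_{\geq0}$ put
\[
    \psi(a)=\max\{t>0:ma/t\in P\}.
\]
The function $\psi$ is the minimum of finitely many linear forms with positive rational coefficients, so it is positive, concave and homogeneous. Let $\sigma$ be the uniform probability measure on the simplex $\Delta=\{a\in\mathbb R^n_{\geq0}:\sum_ia_i=1\}$. The complement of $P$ is $\{\psi<m\}$, so Lemma~\ref{lem:monomial} gives
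\begin{equation}\label{eq:colength}
    \frac{n!}{m^n}\dim_KS/\mathfrak a_m\geq\int_\Delta\psi^{-n}\,d\sigma.
\end{equation}
Since $\ini(\mathfrak a_m)^M\subset\ini(\mathfrak a_{mM})$, the same lemma shows that for every rational $a\neq0$ there are an integer $r\geq1$ and $g\in S$ with
\begin{equation}\label{eq:test}
    \ini(g)=x^{ra},\qquad v(g)\geq r\psi(a).
\end{equation}

\emph{Step 1: $\psi(L\one-\mathbf e_1)\leq LA-\omega_1$.} Apply~\eqref{eq:test} with $a=L\one-\mathbf e_1$. As a polynomial in $x_1$, $g$ has degree $r(L-1)$, and its leading coefficient $b\in K[x_2,\dots,x_n]$ satisfies $\ini(b)=(x_2\cdots x_n)^{rL}$. Differentiating $r(L-1)$ times and using Lemma~\ref{lem:derivative}, we get $v(b)\geq r\psi(a)-r(L-1)\omega_1$. On the other hand, \eqref{eq:dfem} in $n-1$ variables shows that $\mathcal J(b^c)$ is the unit ideal for $c<\frac1{rL}$, so $v(b)\leq rLA_1$. Therefore $\psi(a)\leq LA_1+(L-1)\omega_1=LA-\omega_1$.

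\emph{Step 2: $\psi(\one+\mathbf e_1)\leq A+u_1$.} Apply~\eqref{eq:test} with $a=\one+\mathbf e_1$, so that $\ini(g)=(x_1^2x_2\cdots x_n)^r$. For $c<\frac1r$ we have $x_1\in\mathcal J(\ini(g)^c)$. By~\eqref{eq:dfem}, $\mathcal J(g^c)$ contains a polynomial with initial monomial $x_1$, that is, one of the form $x_1+\varphi(x_2,\dots,x_n)$. As the coordinates are adapted,
\[
    A+u_1\geq A+v(x_1+\varphi)>c\,v(g)\geq cr\psi(a).
\]
Now let $c\to\frac1r$.

\emph{Step 3: averaging.} The part of $\Delta$ where $a_1\geq\frac1{n+1}$ is the image of $\Delta$ under the homothety with center $\mathbf e_1$ and ratio $\frac n{n+1}$. It has measure $\theta$ and barycenter $z_+=\frac{\one+\mathbf e_1}{n+1}$. Its complement has measure $1-\theta$ and barycenter
\[
    z_-=\frac{1}{1-\theta}\Big(\frac{\one}{n}-\theta z_+\Big)=\frac{L\one-\mathbf e_1}{Ln-1}.
\]
We apply Jensen's inequality first to the logarithm, and then to the concave function $\log\psi$ on each of the two parts. This gives
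\[
    \frac1n\log\int_\Delta\psi^{-n}\,d\sigma\geq-\int_\Delta\log\psi\,d\sigma\geq-(1-\theta)\log\psi(z_-)-\theta\log\psi(z_+).
\]
Steps 1 and 2 bound $\psi(z_-)$ and $\psi(z_+)$ independently of $m$, so the proposition follows from~\eqref{eq:colength}.
\end{proof}

\section{Log Canonical Threshold and Large Characteristic}\label{sec:lct}

In this section, we prove Theorem~\ref{thm:lct} and then pass to positive characteristic to complete the proof of Theorem~\ref{thm:cases}. The \textbf{log canonical threshold} $\lct(f)$ is the infimum of $A/v(f)$ over all valuations $v$ as in Section~\ref{sec:vol}, and it is invariant under formal coordinate changes. If $f$ is a polynomial with an isolated critical point at the origin and $\lct(f)<1$, then the infimum is attained, as one sees on a log resolution that is an isomorphism over a punctured neighborhood of the origin.

\begin{proposition}\label{prop:valuative}
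Let $f\in S$ vanish at the origin and have an isolated critical point there. Let $v$ be as in Section~\ref{sec:vol}, and set $d=n\,v(f)/A$. If $d>\kappa n+1$, then $\mu(f)\geq(d-1)^n$, and equality implies $\ord(f)=d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:derivative}, we may assume that the coordinates are adapted to $v$. Put $V=\vol(v)^{1/n}$, and consider the positive numbers
\[
    T=\frac{VA}{n},\qquad X_j=\frac{V(LA-\omega_j)}{Ln-1},\qquad Y_j=\frac{V(A+u_j)}{n+1}.
\]
Proposition~\ref{prop:volume}, the weighted AM--GM inequality and $u_j\leq\omega_j$ give
\begin{equation}\label{eq:T}
    1\leq X_j^{1-\theta}Y_j^\theta\leq(1-\theta)X_j+\theta Y_j=T-\frac{V(\omega_j-u_j)}{\kappa n}\leq T.
\end{equation}
Let $X$ and $Y$ be the geometric means of the $X_j$ and of the $Y_j$. Since $\sum_ju_j\leq A$, we have $Y\leq T$. Hence $1\leq X^{1-\theta}Y^\theta\leq(1-\theta)X+\theta T$, that is,
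\[
    (Ln-1)X\geq\kappa n-(n+1)T.
\]
By Lemma~\ref{lem:derivative},
\[
    V\,v(\partial_jf)\geq V\big(v(f)-\omega_j\big)=(d-Ln)T+(Ln-1)X_j,
\]
and both terms on the right are positive. Lemma~\ref{lem:bezout} and the superadditivity of the geometric mean now give
\begin{equation}\label{eq:final}
    \mu(f)^{1/n}\geq(d-Ln)T+(Ln-1)X\geq\kappa n+(d-\kappa n-1)T\geq d-1,
\end{equation}
where the last step uses $T\geq1$.

If $\mu(f)=(d-1)^n$, then $T=1$, so equality holds throughout~\eqref{eq:T}. This forces $\omega_j=u_j$ and $X_j=Y_j=1$, and hence $\omega_j=\frac An=\frac{v(f)}{d}$ for all $j$. By Lemma~\ref{lem:derivative}, every partial derivative of $f$ of order less than $d$ has positive valuation, and so vanishes at the origin. Thus $\ord(f)\geq d$. Since $\mu(f)\geq(\ord(f)-1)^n$, by Lemma~\ref{lem:bezout} for the valuation $\ord$, we conclude that $\ord(f)=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lct}]
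By finite determinacy, we may assume that $f$ is a polynomial. Suppose that $\lct(f)\leq n/(1+\mu(f)^{1/n})$. Then $\lct(f)<1$, so $\lct(f)=A/v(f)$ for some $v$, and
\[
    d=\frac{n}{\lct(f)}\geq1+\mu(f)^{1/n}\geq1+\mathrm en>1+\kappa n.
\]
Proposition~\ref{prop:valuative} gives $d=1+\mu(f)^{1/n}=\ord(f)$. This proves the inequality, and shows that equality implies $\mu(f)=(\ord(f)-1)^n$. The converse follows from $\lct(f)\leq n/\ord(f)$.
\end{proof}

\begin{remark}
The size of $\mu(f)$ is used only to make the coefficient $d-\kappa n-1$ in~\eqref{eq:final} positive. Thus Theorem~\ref{thm:lct} holds whenever $\mu(f)>(\kappa n)^n$, and every isolated singularity in characteristic zero satisfies $\lct(f)\geq n/(1+\max\{\kappa n,\mu(f)^{1/n}\})$.
\end{remark}

To return to characteristic $p$, we use the following consequence of the comparison theorem of Hara and Yoshida (Theorem 6.8 in~\cite{hy}; see~\cite{ms} for the formulation over a finitely generated base). We write $f_s$ for the image of $f$ over the residue field of a point $s$, and all thresholds are taken at the origin.

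\begin{proposition}\label{prop:hy}
Let $D\supset\mathbb Z$ be a finitely generated domain, let $0\neq f\in D[x_1,\dots,x_n]$ vanish at the origin, and let $c$ be smaller than the log canonical threshold of $f$ over an algebraic closure of the fraction field of $D$. Then there is a dense open $U\subset\operatorname{Spec}D$ such that $\fpt(f_s)>c$ for every closed point $s\in U$.
\end{proposition}

\begin{proof}[Proof of Part~\ref{case:large} of Theorem~\ref{thm:cases}]
Fix $n$ and an integer $M\geq(\mathrm en)^n$, and set $\lambda=n/(1+M^{1/n})$. If $\mu(f)=(\ord(f)-1)^n$, the conjecture holds by item~\ref{known:cases} of Proposition~\ref{prop:known}. So it suffices to show that only finitely many characteristics admit an $f$ with
\begin{equation}\label{eq:bad}
    \mu(f)=M\neq(\ord(f)-1)^n\qquad\text{and}\qquad\fpt(f)\leq\lambda.
\end{equation}
By item~\ref{known:det} of Proposition~\ref{prop:known}, we need only consider polynomials whose monomials have degrees between $2$ and $2M$. Let $\mathbb A$ be the affine space over $\mathbb Z$ that parametrizes them. The invariants in~\eqref{eq:bad} do not change under field extension, so they are functions on the points of $\mathbb A$. The set $\Sigma\subset\mathbb A$ defined by the first condition in~\eqref{eq:bad} is constructible, because $\mu(f)=M$ if and only if $\Jac(f)+\m^{M+1}$ has colength $M$. Let $Z\subset\Sigma$ be the set of points $s$ of positive characteristic with $\fpt(f_s)\leq\lambda$.

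Suppose that $Z$ has points of infinitely many characteristics. Then some irreducible component $W$ of the closure of $Z$ has a generic point $\eta$ of characteristic zero. As $Z\cap W$ is dense in $W$ and $\Sigma$ is constructible, we have $\eta\in\Sigma$. So $\lct(f_\eta)>\lambda$ by Theorem~\ref{thm:lct}. Proposition~\ref{prop:hy} gives a dense open $U\subset W$ such that $\fpt(f_{s'})>\lambda$ for all closed points $s'\in U$.

Choose $s\in Z\cap U$, and a closed point $s'$ of $U$ in the closure of $s$. The condition $f^N\in\m^{[q]}$ is the vanishing of certain polynomials in the coefficients of $f$, so $\nu_e(f_{s'})\leq\nu_e(f_s)$ for every $e$. Hence $\lambda<\fpt(f_{s'})\leq\fpt(f_s)\leq\lambda$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{baily} B.~Baily, \emph{Homogeneous ideals with minimal singularity thresholds}, arXiv:2603.08698.

\bibitem{bms} M.~Blickle, M.~Musta\c t\u a and K.~E.~Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. 57 (2008).

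\bibitem{bgm} Y.~Boubakri, G.-M.~Greuel and T.~Markwig, \emph{Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. 25 (2012).

\bibitem{ckm} R.~Cluckers, J.~Koll\'ar and M.~Musta\c t\u a, \emph{The log canonical threshold and rational singularities}, arXiv:2202.08425.

\bibitem{dfem03} T.~de Fernex, L.~Ein and M.~Musta\c t\u a, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. 10 (2003); arXiv:math/0212211.

\bibitem{dfem04} T.~de Fernex, L.~Ein and M.~Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004).

\bibitem{dp} J.-P.~Demailly and H.~H.~Pham, \emph{A sharp lower bound for the log canonical threshold}, Acta Math. 212 (2014).

\bibitem{em} E.~Elduque and M.~Musta\c t\u a, \emph{On a conjecture of Teissier: the case of log canonical thresholds}, arXiv:2005.03803.

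\bibitem{hy} N.~Hara and K.~Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{hnwz} D.~J.~Hern\'andez, L.~N\'u\~nez-Betancourt, E.~E.~Witt and W.~Zhang, \emph{$F$-pure thresholds of homogeneous polynomials}, Michigan Math. J. 65 (2016).

\bibitem{htw} D.~J.~Hern\'andez, P.~Teixeira and E.~E.~Witt, \emph{Frobenius powers}, Math. Z. 296 (2020).

\bibitem{hochster} M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972).

\bibitem{kouch} A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976).

\bibitem{laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{muller} S.~M\"uller, \emph{The $F$-pure threshold of quasi-homogeneous polynomials}, J. Pure Appl. Algebra 222 (2018).

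\bibitem{mustata} M.~Musta\c t\u a, \emph{On some invariants of hypersurface singularities}, arXiv:2603.15579.

\bibitem{ms} M.~Musta\c t\u a and V.~Srinivas, \emph{Ordinary varieties and the comparison between multiplier ideals and test ideals}, Nagoya Math. J. 204 (2011).

\bibitem{saito} M.~Saito, \emph{Exponents and Newton polyhedra of isolated hypersurface singularities}, Math. Ann. 281 (1988).

\bibitem{stanley} R.~P.~Stanley, \emph{Combinatorial reciprocity theorems}, Adv. Math. 14 (1974).

\bibitem{svoray} Y.~Svoray, \emph{Bounds on the $F$-pure threshold of isolated hypersurface singularities}, arXiv:2606.04014.

\bibitem{tw} S.~Takagi and K.-i.~Watanabe, \emph{On $F$-pure thresholds}, J. Algebra 282 (2004).

\bibitem{tougeron} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier 18 (1968).

\end{thebibliography}

\end{document}
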